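\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ff}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\rk}{\operatorname{rk}}

\title{Limit theorems for arbitrary functions\\ of a stationary semicircular sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nourdin and Taqqu proved central and non-central limit theorems for polynomials of a stationary semicircular sequence. We treat every Borel function, and we include the critical case. Square-integrable functions have the same limits as polynomials. Moments of order $p\geq2$ converge exactly when the function is in $L^p$, and operator norms converge exactly when it is bounded. For functions with infinite variance we give necessary and sufficient conditions for convergence. The limit is then a free L\'evy process, a non-commutative Tchebycheff process, or a free sum of the two.
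\end{abstract}

\section{Introduction and main results}

The theorems of Breuer and Major \cite{BM}, Dobrushin and Major \cite{DM} and Taqqu \cite{Ta} describe the partial sums of a square-integrable function of a stationary Gaussian sequence. Their free analogue, due to Nourdin and Taqqu \cite{NT}, is restricted to polynomials. These authors suggest that other functions might be allowed, and they leave aside the critical rate of decay of the correlation. Our aim is to remove both restrictions, without putting any integrability condition in their place.

We begin by recalling their result. Let $X=\{X_k:k\in\Z\}$ be a centered stationary semicircular sequence in a tracial $W^*$-probability space $(\mathscr A,\ff)$, with $\ff(X_kX_l)=\rho(k-l)$ and $\rho(0)=1$. Let $\mu$ be the standard semicircular law on $[-2,2]$ and write $L^p=L^p(\mu)$. The Tchebycheff polynomials $U_0=1$, $U_1=x$, $U_{s+1}=xU_s-U_{s-1}$ form an orthonormal basis of $L^2$, and $|U_s|\leq s+1$ on $[-2,2]$. The coefficients $\widehat f(s)=\int fU_s\,d\mu$ therefore exist for all $f\in L^1$.

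For a real Borel function $Q$, set
\[
V_n(Q,t)=\sum_{k=1}^{[nt]}Q(X_k),\qquad t\geq0.
\]
If $Q\in L^1$ is not constant, put $a_s=\widehat Q(s)$. The \emph{Tchebycheff rank} of $Q$ is the least $q\geq1$ with $a_q\neq0$. Let $\gamma_s(n)=\sum_{|k|<n}|\rho(k)|^s$. We assume throughout that
\begin{equation}\label{standing}
\sum_{k\in\Z}|\rho(k)|^{m_0}<\infty\quad\mbox{for some integer }m_0\geq1.
\end{equation}
This holds in all the cases considered in \cite{NT}. We distinguish three regimes, each with a normalization $d_n$ and a process $Y$. Below, $S$ is a free Brownian motion and $R_{H,q}$ is the $q$th non-commutative Tchebycheff process of \cite{NT}. It is a centered, $H$-selfsimilar process in the $q$th Wigner chaos, with $\ff(R_{H,q}(1)^2)=1$.
\begin{description}
\item[(SR)] \emph{Short range}: $\gamma_q$ is bounded. Put $d_n=\sqrt n$ and, if $Q\in L^2$, $Y=\sigma S$ with $\sigma^2=\sum_{s\geq q}a_s^2\sum_{k\in\Z}\rho(k)^s$.
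\item[(CR)] \emph{Critical}: $\gamma_q$ is unbounded and slowly varying, and $\rho(k)^q\geq0$ for large $k$. Put $d_n=\sqrt{n\gamma_q(n)}$ and $Y=a_qS$.
\item[(LR)] \emph{Long range}: $\rho(k)=k^{-D}L(k)$ for $k\geq1$, with $0<D<1/q$ and $L$ slowly varying and locally bounded away from $0$ and $\infty$. Put $H=1-qD/2$, $d_n=n^HL(n)^{q/2}$ and $Y=a_qR_{H,q}/\sqrt{H(2H-1)}$.
\end{description}
If $\rho(k)=k^{-D}L(k)$ with any $D>0$, including $D=1/q$, one of the three regimes applies.

\begin{thm}[Nourdin and Taqqu \cite{NT}]\label{NT}
Let $Q$ be a polynomial with $a_0=0$ and rank $q$. Under {\rm(SR)} or {\rm(LR)}, all joint moments of $V_n(Q,\cdot)/d_n$ converge to those of $Y$.
\end{thm}

For general $Q$ the operator $Q(X_k)$ may be unbounded, so two other modes of convergence are needed. A sequence of processes $F_n$ converges to $F$ \emph{in distribution} if the law of $\PP(F_n(t_1),\ldots,F_n(t_j))$ converges weakly to that of $\PP(F(t_1),\ldots,F(t_j))$, for all $t_1,\ldots,t_j$ and every self-adjoint non-commutative polynomial $\PP$. It converges \emph{strongly} if the joint moments converge and, for every polynomial $\PP$,
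\[
\|\PP(F_n(t_1),\ldots,F_n(t_j))\|\to\|\PP(F(t_1),\ldots,F(t_j))\|.
\]
Our first result concerns functions with finite variance.

\begin{thm}\label{main1}
Let $Q\in L^2$ have $a_0=0$ and rank $q$. Assume {\rm(SR)}, {\rm(CR)} or {\rm(LR)}, and set $F_n=V_n(Q,\cdot)/d_n$.
\begin{enumerate}
\item $F_n$ converges to $Y$ in distribution.
\item If $Q\in L^p$ with $2\leq p<\infty$, the joint moments of $F_n$ of order at most $p$ converge to those of $Y$.
\item If $Q\in L^\infty$, then $F_n$ converges to $Y$ strongly.
\end{enumerate}
\end{thm}

The conditions in parts 2 and 3 are necessary, because $Q(X_n)$ is a difference of two partial sums. Thus the conclusion of Theorem \ref{NT} holds if and only if $Q\in\bigcap_{p<\infty}L^p$. Part 3 applies to discontinuous functions such as centered indicators. Under (SR), it shows that the spectrum of $V_n(Q,1)/\sqrt n$ tends to $[-2\sigma,2\sigma]$ in the Hausdorff distance.

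Our second result concerns all the remaining functions. Let $\xi_1,\xi_2,\ldots$ be \emph{classical} i.i.d.\ random variables with the law of $Q(X_0)$, and let $G$ be an independent standard Gaussian variable. For an infinitely divisible law $\nu$, let $Z_\nu$ be the corresponding free L\'evy process (see Section \ref{s:levy}).

\begin{thm}\label{main2}
Let $Q\notin L^2$ be a real Borel function, let $b_n>0$ be regularly varying, and let $c_n\in\R$. Set
\[
F_n(t)=\frac{V_n(Q,t)-[nt]c_n}{b_n},\qquad \Xi_n=\frac{\xi_1+\cdots+\xi_n-nc_n}{b_n}.
\]
\begin{enumerate}
\item Suppose that $Q\notin L^1$, or that $Q\in L^1$ and {\rm(SR)} holds. Then $F_n$ converges in distribution if and only if $\Xi_n$ has a limit law $\nu$. The limit is $Z_\nu$.
\item Suppose that $Q\in L^1$ and {\rm(CR)} holds. Then $F_n$ converges in distribution if and only if $\Xi_n+a_q(d_n/b_n)G$ has a limit law $\nu$. The limit is $Z_\nu$.
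\item Suppose that $Q\in L^1$ and {\rm(LR)} holds. Then $F_n$ converges in distribution if and only if $\Xi_n$ has a limit law $\nu$ and $d_n/b_n$ has a finite limit $\lambda$. The limit is $\lambda Y+Z_\nu$, with $Y$ and $Z_\nu$ freely independent.
\end{enumerate}
\end{thm}

Regular variation of $b_n$ is automatic when the limit of $F_n(1)$ is not constant (Remark \ref{r:rv}).

Let us compare these statements with Theorem \ref{NT}. Under (SR), the normalization $\sqrt n$ works if and only if $Q\in L^2$, since otherwise tightness forces $b_n/\sqrt n\to\infty$ (Proposition \ref{tight}). Under (LR), with $a_0=0$, the sequence $V_n(Q,\cdot)/d_n$ tends to $Y$ in distribution if and only if $(\xi_1+\cdots+\xi_n)/d_n\to0$ in probability. For this it suffices that $Q\in L^p$ for some $p>1/H$.

New limits appear beyond that threshold. Take $Q(x)=|x|^{-1/\alpha}$ with $1<\alpha<2$, which has rank 2, and $\rho(k)\sim ck^{-D}$ with $0<D<1/2$. After centering, the limit is a non-commutative Rosenblatt process if $\alpha>1/(1-D)$, a free $\alpha$-stable process if $\alpha<1/(1-D)$, and a free sum of the two if $\alpha=1/(1-D)$.

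The central limit theorem for $Q=U_q$ goes back to Kemp, Nourdin, Peccati and Speicher \cite{KNPS}. The later work known to us in the free setting stays within finitely many Wigner chaoses; see Bourguin and Campese \cite{BC}, C\'ebron \cite{Ce}, and Chen and Li \cite{CL}, where recent work of Kemp and Miyagawa is also discussed. In finitely many chaoses, strong convergence follows from convergence of moments by an argument of Brannan \cite{Br} (see also \cite{Mi}), so we claim no novelty for that step. For freely independent summands, convergence of the spectrum is due to Bercovici and Voiculescu \cite{BV95}, and domains of attraction were found by Bercovici and Pata \cite{BP}. In classical probability, the critical case is in \cite{BM}. The three-way alternative in the example above was discovered in the Gaussian setting by Sly and Heyde \cite{SH}, who gave sufficient conditions for functions with regularly varying tails.

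Part 1 of Theorem \ref{main1} follows from the polynomial case by approximation in $L^2$. The other statements need a different tool, since estimating the chaos expansion term by term requires $\sum s|a_s|<\infty$. We use the projections of the Fock space onto tensors that begin with $m$ copies of the vector representing $X_k$. For large $m$, these projections are almost orthogonal as $k$ varies. This gives, for dependent summands, the norm inequality of Voiculescu \cite{Vo} and a Rosenthal inequality of the type proved for free summands by Junge, Parcet and Xu \cite{JPX}. It also lets us replace the high-order part of $Q(X_k)$ by freely independent copies.

Propositions \ref{rosenthal} and \ref{compare} use only (\ref{standing}). They reduce the limit problem to polynomials and i.i.d.\ sums even outside the three regimes. We do not treat correlations that violate (\ref{standing}), and, as in \cite{NT}, we do not look for a finer normalization when $\sigma=0$.

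Section \ref{s:tools} collects the tools we need. The norm inequalities are proved in Section \ref{s:norm}, and joint moments are compared in Section \ref{s:joint}. Theorems \ref{main1} and \ref{main2} are proved in Sections \ref{s:proof1} and \ref{s:proof2}.

\section{Tools from free probability}\label{s:tools}

We write $\|\cdot\|_p$ for the norms of both $L^p(\mu)$ and $L^p(\mathscr A,\ff)$. The letter $C$ denotes constants independent of $n$. We set $V_n(f)=V_n(f,1)$ and $V_n^\circ(f)=V_n(f)-n\widehat f(0)$.

\subsection{Fock space and Wigner integrals}

We work on the full Fock space $\mathcal F$ over $L^2(\R)$, with vacuum $\Omega$ and creation operators $\ell(h)$. They satisfy $\ell(h)^*\ell(h')=\langle h',h\rangle$ and $\ell(h)^*\Omega=0$. The algebra $\mathscr A$ is generated by the $\ell(h)+\ell(h)^*$ with $h$ real, and $\ff=\langle\,\cdot\,\Omega,\Omega\rangle$. We may take $X_k=\ell_k+\ell_k^*$, where $\ell_k=\ell(e_k)$ and the real vectors $e_k$ satisfy $\langle e_k,e_l\rangle=\rho(k-l)$.

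We also choose real orthonormal vectors $\widetilde e_k$ orthogonal to all the $e_l$. They define a freely independent semicircular sequence $\widetilde X$, free from $X$. Its partial sums are denoted by $\widetilde V_n$.

The multiple Wigner integral $I_s(g)$ satisfies $I_s(g)\Omega=g$ and, for real $h_i$,
\begin{equation}\label{wick}
I_s(h_1\otimes\cdots\otimes h_s)=\sum_{a=0}^s\ell(h_1)\cdots\ell(h_a)\,\ell(h_{a+1})^*\cdots\ell(h_s)^*.
\end{equation}
In particular $U_s(X_k)=I_s(e_k^{\otimes s})$, so that
\begin{equation}\label{cov}
\ff(f(X_k)g(X_l))=\sum_{s\geq0}\widehat f(s)\widehat g(s)\rho(k-l)^s,\qquad f,g\in L^2.
\end{equation}
We say that $B$ has \emph{degree} at most $d$ if $B=\sum_{s\leq d}I_s(g_s)$. The degree of a product is at most the sum of the degrees. The Haagerup--Bo\.zejko inequality $\|I_s(g)\|\leq(s+1)\|g\|$ gives
\begin{equation}\label{haag}
\|B\|\leq(d+1)^{3/2}\|B\|_2\qquad\mbox{if $B$ has degree at most $d$.}
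\end{equation}
See \cite[Section 5]{BS} for these facts. The next lemma is Brannan's argument.

\begin{lemma}\label{brannan}
If processes $F_n$ of uniformly bounded degree converge in joint moments to a process $F$ of bounded operators, then they converge strongly.
\end{lemma}
\begin{proof}
Let $B_n$ be a fixed polynomial in the $F_n(t_i)$, of degree at most $d$, and let $B$ be the same polynomial in the $F(t_i)$. By (\ref{haag}), $\|B_n\|^{2j}\leq(2jd+1)^{3/2}\|(B_n^*B_n)^j\|_2$. Hence
\[
\|B\|_{2j}\leq\liminf_n\|B_n\|\leq\limsup_n\|B_n\|\leq(2jd+1)^{3/(4j)}\|B\|.
\]
Let $j\to\infty$.
\end{proof}

\subsection{Unbounded random variables}\label{s:unb}

The operators affiliated with $\mathscr A$ form a $*$-algebra. Write $\ff(|A|>x)$ for the trace of the spectral projection $\1_{(x,\infty)}(|A|)$, and put $\rk A=\ff(|A|>0)$. We use the following standard facts \cite{BV93,FK}.

For $x,y\geq0$, we have $\ff(|A+B|>x+y)\leq\ff(|A|>x)+\ff(|B|>y)$. Multiplying $A$ on either side by a contraction does not increase $\ff(|A|>x)$. The function $\rk$ is subadditive, and $\rk(AB)\leq\min(\rk A,\rk B)$. Consequently
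\[
\rk V_n(f)\leq n\mu(f\neq0),\qquad \rk\big(\PP(A_1,\ldots,A_j)-\PP(A_1',\ldots,A_j')\big)\leq C_\PP\sum_i\rk(A_i-A_i').
\]
Finally, the L\'evy distance between the laws of two self-adjoint operators $A,B$ is at most $\min(\|A-B\|,\rk(A-B))$.

\subsection{Free L\'evy processes}\label{s:levy}

Bercovici and Pata \cite{BP} constructed a bijection $\Psi$ from the classical onto the free infinitely divisible laws with the following property. For probability measures $\nu_n$ and integers $k_n\to\infty$,
\begin{equation}\label{BP}
\nu_n^{*k_n}\to\nu\quad\Longleftrightarrow\quad\nu_n^{\boxplus k_n}\to\Psi(\nu).
\end{equation}
The map $\Psi$ turns $*$ into $\boxplus$ and sends a Gaussian law to the semicircular law with the same mean and variance. The process $Z_\nu$ starts from $0$ and has free increments, and $Z_\nu(t+h)-Z_\nu(t)$ has law $\Psi(\nu^{*h})$; see \cite{BT}.

The Voiculescu transform $\Phi$ of a law is defined on a truncated cone in the upper half-plane. It determines the law and is additive under $\boxplus$. The function $\Phi_{\Psi(\nu)}$ extends analytically to the whole upper half-plane, and $\Phi_{\Psi(\nu^{*t})}=t\Phi_{\Psi(\nu)}$. For a compactly supported law with free cumulants $\kappa_j$, we have $\Phi(z)=\sum_{j\geq1}\kappa_jz^{1-j}$ near infinity. See \cite{BV93}.

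\subsection{Estimates on the correlation}

By (\ref{standing}), $\rho(k)\to0$. Moreover
\[
r:=\max_{k\neq0}|\rho(k)|<1,
\]
since $|\rho(k)|=1$ would force $|\rho(jk)|=1$ for all $j$. Hence $\sum_{k\neq0}|\rho(k)|^m\to0$ as $m\to\infty$.

Put $\omega_s(n)=\sqrt{n\gamma_s(n)}$ and $\delta=1/(2m_0)$. For $s\geq1$ we have
\begin{equation}\label{omega}
\omega_s(n)\leq Cn^{1-\delta},\qquad \|V_n(U_s,t)\|\leq(s+1)\lceil t\rceil\,\omega_s(n).
\end{equation}
The first bound is H\"older's inequality. For the second, cut the sum into blocks of length at most $n$, and use (\ref{cov}) and the Haagerup--Bo\.zejko inequality.

\section{Norm inequalities}\label{s:norm}

Let $\mathcal K_k=\ker\ell_k^*$, which contains $\Omega$. Then $\mathcal F=\bigoplus_{j\geq0}\ell_k^j\mathcal K_k$, and the map $U_j\otimes\zeta\mapsto\ell_k^j\zeta$ identifies $L^2\otimes\mathcal K_k$ with $\mathcal F$. For a bounded operator $T$ on $L^2$, let $T^{[k]}$ be the operator on $\mathcal F$ corresponding to $T\otimes1$. The map $T\mapsto T^{[k]}$ is a $*$-homomorphism.

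Let $M_f$ be multiplication by $f$. The recursion for the $U_j$ shows that $M_x^{[k]}=X_k$, and hence $M_f^{[k]}=f(X_k)$ for bounded $f$. Let $P_m$ be the projection onto the closed span of $\{U_j:j\geq m\}$, and let $P_m^\perp=1-P_m$. Then $P_m^{[k]}=\ell_k^m\ell_k^{*m}$.

\begin{lemma}\label{blocks}
Let $I$ be an interval of $n$ integers, $m\geq1$, and $T$ a bounded operator on $L^2$. Then
\begin{gather}
\Big\|\sum_{k\in I}(P_mTP_m)^{[k]}\Big\|\leq\gamma_m(n)\|T\|,\qquad
\Big\|\sum_{k\in I}(P_mT)^{[k]}\Big\|\leq\omega_m(n)\|T\|,\label{b1}\\
\Big\|\sum_{k\in I}T^{[k]}-n\langle T1,1\rangle\Big\|\leq4\,\omega_1(n)\|T\|.\label{b2}
\end{gather}
For bounded $f$ we have $\|M_fP_m^\perp\|\leq m^{3/2}\|f\|_2$. If moreover $\widehat f(s)=0$ for all $s\leq2m-2$, then
\begin{equation}\label{b3}
M_f=P_mM_fP_m+P_mM_fP_m^\perp+P_m^\perp M_fP_m.
\end{equation}
\end{lemma}
\begin{proof}
Let $W:\mathcal F^I\to\mathcal F$ be the row $(\ell_k^m)_{k\in I}$. Then $W^*W$ is the scalar matrix $(\rho(k-l)^m)_{k,l\in I}$, so $\|W\|^2\leq\gamma_m(n)$. The first sum in (\ref{b1}) equals $W\,{\rm diag}(\ell_k^{*m}T^{[k]}\ell_k^m)\,W^*$. The second is $W$ times the column $(\ell_k^{*m}T^{[k]})_{k\in I}$, whose norm is at most $\sqrt n\|T\|$. This proves (\ref{b1}).

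The operator $T'=T-\langle T1,1\rangle$ satisfies $P_1^\perp T'P_1^\perp=0$, so $T'=P_1T'+P_1^\perp T'P_1$. Apply (\ref{b1}) to the first term and to the adjoint of the second. Since $\|T'\|\leq2\|T\|$, we get (\ref{b2}).

A polynomial $g$ of degree less than $m$ satisfies $\|g\|_\infty\leq m^{3/2}\|g\|_2$, which bounds $M_fP_m^\perp$. Finally, $U_iU_j$ has degree at most $2m-2$ for $i,j<m$. Under the last hypothesis we therefore have $P_m^\perp M_fP_m^\perp=0$, which is (\ref{b3}).
\end{proof}

Fix an integer $m_1$ such that $\sum_{k\neq0}|\rho(k)|^{m_1}\leq1/2$, and set
\[
\Pi f=f-\sum_{s\leq2m_1-2}\widehat f(s)U_s.
\]
The map $\Pi$ is bounded on $L^p$, uniformly in $1\leq p\leq\infty$. By (\ref{cov}),
\begin{equation}\label{var}
\frac n2\|\Pi f\|_2^2\leq\|V_n(\Pi f)\|_2^2\leq\frac{3n}2\|\Pi f\|_2^2,\qquad \|V_n(\Pi f)\|_2\leq\|V_n^\circ(f)\|_2.
\end{equation}

\begin{prop}\label{rosenthal}
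There is a constant $C_0\geq1$, depending only on $\rho$, such that for all $n\geq1$, $2\leq p\leq\infty$ and real $f\in L^p$,
\[
\|V_n^\circ(f)\|_p\leq C_0\big(\|V_n^\circ(f)\|_2+n^{1/p}\|f\|_p\big).
\]
\end{prop}
\begin{proof}
The operator $V_n^\circ(f)-V_n(\Pi f)$ is the projection of $V_n^\circ(f)$ onto the chaoses of order at most $2m_1-2$. By (\ref{haag}), its norm is at most $C\|V_n^\circ(f)\|_2$. In view of (\ref{var}), it remains to prove
\begin{equation}\label{ros}
\|V_n(\Pi g)\|_p\leq C\big(\sqrt n\|g\|_2+n^{1/p}\|g\|_p\big),
\end{equation}
and to apply it to $g=\Pi f$.

By Lemma \ref{blocks} with $m=m_1$, and by the triangle inequality, there is $C'$ such that
\[
\|V_n(\Pi g)\|\leq C'(\|g\|_\infty+\sqrt n\|g\|_2),\qquad\|V_n(\Pi g)\|_1\leq C'n\|g\|_1.
\]
The first bound is (\ref{ros}) for $p=\infty$. Let $p<\infty$ and $u>u_0:=\sqrt n\|g\|_2$. Apply the first bound to $g\1_{|g|\leq u}$, and the second, with Markov's inequality, to $g\1_{|g|>u}$. This gives
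\[
\ff(|V_n(\Pi g)|>3C'u)\leq\frac nu\int_{|g|>u}|g|\,d\mu.
\]
Integrating against $pu^{p-1}du$ yields $\|V_n(\Pi g)/(3C')\|_p^p\leq u_0^p+\frac p{p-1}n\|g\|_p^p$.
\end{proof}

\section{Comparison of joint moments}\label{s:joint}

We now show that functions of high rank behave as if the $X_k$ were free, even jointly with sums of low order. The proof splits each sum into a creation part, an annihilation part and a neutral part. This imitates the Fock space realization of free white noise in \cite{GSS}.

\begin{prop}\label{decouple}
Let $m=m(n)$ be integers with $m\to\infty$ and $m=O(\log n)$. Let $f_n$ be real functions such that
\[
\widehat f_n(s)=0\ \mbox{ for }s\leq2m-2,\qquad \sup_n\big(\|f_n\|_\infty+\sqrt n\|f_n\|_2\big)<\infty.
\]
Let $B_n(t)=V_n(Q^\flat,t)/b_n$, where $Q^\flat$ is a fixed polynomial, $b_n\to\infty$, and $\sup_n\|B_n(t)\|<\infty$ for each $t$. Then $V_n(f_n,t)$ and $\widetilde V_n(f_n,t)$ are bounded in norm for each $t$. Moreover, each joint moment of $(V_n(f_n,\cdot),B_n)$ differs by $o(1)$ from the same joint moment of $(\widetilde V_n(f_n,\cdot),B_n)$.
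\end{prop}

\begin{proof}
Fix $0=t_0<t_1<\cdots<t_N$. The letter $I$, with or without an index, denotes one of the disjoint integer intervals $([nt_{i-1}],[nt_i]]$. The letter $B$ denotes a fixed polynomial in $B_n(t_1),\ldots,B_n(t_N)$, so that $B$ has bounded norm and bounded degree. Error terms involving operators are in operator norm. Let $W$ be the row $(\ell_k^m)_{1\leq k\leq[nt_N]}$.

\medskip
\emph{Step 1 (Compression by $W$).} We claim that
\begin{equation}\label{compress}
W^*BW=\ff(B)\,{\rm Id}+o(1),\qquad W^*B\Omega=0\ \mbox{ for large $n$}.
\end{equation}
Write $B=\sum_{s\leq d}I_s(g_s)$, where $\|g_s\|\leq C$. The second assertion holds as soon as $m>d$. By (\ref{wick}),
\begin{equation}\label{entries}
\ell_k^{*m}B\,\ell_l^m=\sum_{a+b\leq d}\langle g_{a+b},e_k^{\otimes a}\otimes e_l^{\otimes b}\rangle\,\ell_k^{*(m-a)}\ell_l^{m-b}.
\end{equation}
For $k\neq l$, this has norm at most $C|\rho(k-l)|^{m-d}$. By the Schur test, the off-diagonal part of $W^*BW$ has norm at most $C\sum_{j\neq0}|\rho(j)|^{m-d}$, which tends to $0$.

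For $k=l$, the term $a=b=0$ is $\ff(B)$. The other coefficients are the numbers $\ff(BU_s(X_k))$ with $1\leq s\leq d$, and we must show that they tend to $0$ uniformly in $k$. Let $B^{(h)}$ be obtained from $B$ by replacing each $X_j$ by $X_{j+h}$. For fixed $h$ we have $\|B^{(h)}-B\|=O(1/b_n)$. By stationarity, $\ff(BU_s(X_k))=\ff(B^{(h)}U_s(X_{k+h}))$. Averaging over $h=1,\ldots,h_0$ gives
\[
\limsup_n\ \sup_k|\ff(BU_s(X_k))|\leq C\,\omega_s(h_0)/h_0.
\]
Letting $h_0\to\infty$ and using (\ref{omega}) proves (\ref{compress}). In particular, $\|W\|\to1$.

\medskip
\emph{Step 2 (Decomposition of the sums).} Write $M=M_{f_n}$ and $P=P_m$. Introduce the diagonal matrix and the column
\[
\mathsf D_I={\rm diag}\big(\1_I(k)\,\ell_k^{*m}M^{[k]}\ell_k^m\big),\qquad
\mathsf C_I=\big(\1_I(k)\,\ell_k^{*m}(MP^\perp)^{[k]}\big)_k.
\]
By (\ref{b3}),
\[
\sum_{k\in I}f_n(X_k)=A_I^0+A_I^++A_I^-,\qquad A^0_I=W\mathsf D_IW^*,\quad A_I^+=W\mathsf C_I,\quad A_I^-=\mathsf C_I^*W^*.
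\]
For fixed $j\geq0$, let $T=P^\perp M(PM)^{j+1}P^\perp$. Then $\mathsf C_I^*\mathsf D_I^j\mathsf C_I=\sum_{k\in I}T^{[k]}$. By Lemma \ref{blocks}, $\|T\|\leq Cm^3/n$. The number $\theta_{n,j}=\langle T1,1\rangle$ satisfies $|\theta_{n,j}|\leq\|f_n\|_\infty^j\|f_n\|_2^2\leq C/n$, and it does not depend on $\rho$. By (\ref{b2}) and (\ref{omega}),
\begin{equation}\label{scalar}
\mathsf C_I^*\mathsf D_I^j\mathsf C_I=|I|\,\theta_{n,j}+O(m^3n^{-\delta})=|I|\,\theta_{n,j}+o(1).
\end{equation}
The case $j=0$ shows that $\|\mathsf C_I\|$ is bounded. Hence $A_I^0$ and $A_I^\pm$ are bounded in norm.

Combining (\ref{compress}) and (\ref{scalar}), we obtain, for polynomials $B^0,\ldots,B^j$ of the same type as $B$,
\begin{equation}\label{reduce}
A^-_{I_0}B^0A^0_{I_1}B^1\cdots A^0_{I_j}B^jA^+_{I_{j+1}}
=\1_{\{I_0=\cdots=I_{j+1}\}}\,|I_0|\,\theta_{n,j}\prod_{i=0}^j\ff(B^i)+o(1).
\end{equation}

Both steps also apply with $\widetilde e_k$ in place of $e_k$ in the definitions of $W$, $\mathsf D_I$ and $\mathsf C_I$, the operators $B$ being unchanged. Indeed, all the coefficients in (\ref{entries}) with $a+b\geq1$ then vanish, so (\ref{compress}) is exact. The scalar in (\ref{reduce}) is the same in the two models.

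\medskip
\emph{Step 3 (Reduction of words).} A joint moment is a finite sum of terms
\[
\langle B^0E_1B^1\cdots E_jB^j\Omega,\Omega\rangle,
\]
where each $E_i$ is of type $A^0$, $A^+$ or $A^-$. We show by induction on $j$ that such a term has the same value in the two models, up to $o(1)$. This is clear for $j=0$.

If $E_1$ is not of type $A^-$, or $E_j$ is not of type $A^+$, the term vanishes for large $n$ by the second part of (\ref{compress}). Otherwise, take the first $E_i$ of type $A^+$ and the last one of type $A^-$ before it. They delimit a subword of the form (\ref{reduce}). Up to $o(1)$, this subword is a bounded scalar common to both models, and removing it leaves a shorter word.
\end{proof}

\section{Proof of Theorem \ref{main1}}\label{s:proof1}

\subsection{Polynomials}

Let $Q$ be a polynomial. By Lemma \ref{brannan}, strong convergence follows from convergence of joint moments. Under (SR) and (LR), the latter is Theorem \ref{NT}.

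Assume (CR). Since $\rho(k)\to0$ and $\gamma_q(n)\to\infty$, we have $\gamma_s(n)=o(\gamma_q(n))$ for $s>q$. By (\ref{omega}), we may therefore suppose that $Q=U_q$. Put $g_n(t)=\sum_{k\leq[nt]}e_k^{\otimes q}$, and let $\ell(g_n(t))=\sum_{k\leq[nt]}\ell_k^q$ be the creation operator by this tensor. By (\ref{wick}),
\[
V_n(U_q,t)=\ell(g_n(t))+\ell(g_n(t))^*+\sum_{a=1}^{q-1}\ \sum_{k\leq[nt]}\ell_k^a\ell_k^{*(q-a)}.
\]
The inner sum is a row times a column. As in Lemma \ref{blocks}, its norm is at most $(\gamma_a([nt])\gamma_{q-a}([nt]))^{1/2}$.

For $1\leq a<q$ and $0<\e<1$, apply H\"older's inequality separately on $|k|<\lceil\e n\rceil$ and on the remaining indices, as is usual in proofs of the Breuer--Major theorem:
\[
\gamma_a(n)\leq(2\lceil\e n\rceil)^{1-a/q}\gamma_q(n)^{a/q}+(2n)^{1-a/q}\big(\gamma_q(n)-\gamma_q(\lceil\e n\rceil)\big)^{a/q}.
\]
By slow variation, $\gamma_a(n)=o(n^{1-a/q}\gamma_q(n)^{a/q})$. The inner sums are thus $o(d_n)$ in norm.

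Tensors of the same length satisfy $\ell(g)^*\ell(g')=\langle g',g\rangle$ and $\ell(g)^*\Omega=0$. So the operators $\ell(g_n(t))+\ell(g_n(t))^*$ have the vacuum moments of a semicircular family with covariance $\langle g_n(t),g_n(t')\rangle$. For $t>t'\geq0$, Karamata's theorem gives
\[
\|g_n(t)-g_n(t')\|^2=\sum_{j=1}^{[nt]-[nt']}\sum_{|k|<j}\rho(k)^q\sim(t-t')\,d_n^2.
\]
Hence $V_n(U_q,\cdot)/d_n$ converges to $S$ in joint moments.

\subsection{Square-integrable functions}

For $N\geq\max(q,2m_1)$, let $Q^N=\sum_{s\leq N}a_sU_s$ and $F_n^N=V_n(Q^N,\cdot)/d_n$. We have just shown that $F_n^N$ converges strongly to a process $Y^N$. This process is $Y$ under (CR) and (LR), and it is $\sigma_NS$ with $\sigma_N\to\sigma$ under (SR). In every case $\|Y^N(t)-Y(t)\|\to0$.

Since $\sqrt n=O(d_n)$, (\ref{var}) gives
\[
\|F_n(t)-F_n^N(t)\|_2\leq C\sqrt t\,\|Q-Q^N\|_2.
\]
If $Q\in L^p$ with $2<p\leq\infty$, then $n^{1/p}\|Q-Q^N\|_p=o(d_n)$ for fixed $N$. By Proposition \ref{rosenthal},
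\begin{equation}\label{approx}
\lim_{N\to\infty}\limsup_{n\to\infty}\|F_n(t)-F_n^N(t)\|_p=0\qquad\mbox{whenever $Q\in L^p$, $2\leq p\leq\infty$.}
\end{equation}
Parts 2 and 3 follow from (\ref{approx}) and H\"older's inequality.

For part 1, note that a self-adjoint $E$ with $\|E\|_2\leq\e$ is the sum of $E\1_{|E|\leq\sqrt\e}$, of norm at most $\sqrt\e$, and of an operator of rank at most $\e$. Apply this to $E=F_n(t_i)-F_n^N(t_i)$, and recall that $\lim_n\|F_n^N(t_i)\|$ is bounded in $N$. By Section \ref{s:unb}, the L\'evy distance between the laws of $\PP(F_n(t_1),\ldots,F_n(t_j))$ and $\PP(F_n^N(t_1),\ldots,F_n^N(t_j))$ tends to $0$ as $n\to\infty$ and then $N\to\infty$. This proves part 1. \qed

\begin{rem}
Slow variation is the right condition in (CR). Suppose that $\gamma_q$ is unbounded, that $\rho(k)^q\geq0$ for large $k$, and that $V_n(Q,\cdot)/\|V_n(Q)\|_2\to S$ in distribution. By (\ref{cov}), $\|V_n(Q)\|_2^2\sim a_q^2\sum_{j\leq n}\gamma_q(j)$. By convergence of types, this sequence is regularly varying of index 1. The monotone density theorem \cite[Theorem 1.7.2]{BGT} then shows that $\gamma_q$ is slowly varying.
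\end{rem}

\section{Proof of Theorem \ref{main2}}\label{s:proof2}

In this section $Q\notin L^2$. We set $Q_u=Q\1_{|Q|\leq u}$, so that $\|Q_u\|_2\to\infty$ as $u\to\infty$. For every $x>0$ we have $\|Q_u\|_1\leq x+\|Q_u\|_2\,\mu(|Q|>x)^{1/2}$. Hence
\begin{equation}\label{l1l2}
\|Q_u\|_1=o(\|Q_u\|_2)\qquad\mbox{as }u\to\infty.
\end{equation}
It follows that $\|\Pi Q_u\|_2\sim\|Q_u\|_2$. By (\ref{var}), for all large $u$ and all $n$,
\begin{equation}\label{lower}
n\|Q_u\|_2^2\leq4\|V_n^\circ(Q_u)\|_2^2.
\end{equation}

\subsection{Necessary conditions for tightness}

We first show that large values of the summands cannot cancel each other.

\begin{lemma}\label{nocancel}
There is a constant $C_1$, depending only on $\rho$, with the following property. If $f$ is a real Borel function vanishing outside a set $J$ with $n\mu(J)=\eta$, then
\[
n\mu(|f|>2x)\leq\ff(|V_n(f)|>x)+C_1\eta^2,\qquad x>0.
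\]
\end{lemma}
\begin{proof}
Let $\chi_k=\1_J(X_k)$. For $k\neq l$, (\ref{cov}) gives
\[
\ff(\chi_k\chi_l)\leq\mu(J)^2\sum_{s\geq0}(s+1)^2r^s=C\eta^2/n^2,
\]
which is a form of free ultracontractivity \cite{Bi}.

We work in $M_n(\mathscr A)$ with the trace $\tau={\rm Tr}\otimes\ff$. Let $\mathsf E={\rm diag}(\chi_k)$ and $\mathsf D={\rm diag}(f(X_k))$. Let $\mathsf W$ have first row $(\chi_1,\ldots,\chi_n)$ and zeros elsewhere. Then $\mathsf{WDW}^*=V_n(f)\oplus0$. Also $\mathsf W^*\mathsf W=\mathsf E+\mathsf O$, where $\mathsf O=\mathsf{EOE}$ and
\[
\tau(\mathsf O^2)=\sum_{k\neq l}\ff(\chi_k\chi_l)\leq C\eta^2.
\]
By polar decomposition, $\ff(|V_n(f)|>x)=\tau(|\mathsf A|>x)$, where $\mathsf A=|\mathsf W|\,\mathsf D\,|\mathsf W|$.

Let $\mathsf G=(\mathsf E+\mathsf O\1_{|\mathsf O|\leq1/2})^{1/2}$. Then $|\mathsf W|-\mathsf G$ has $\tau$-rank at most $\tau(|\mathsf O|>1/2)\leq4C\eta^2$. So $\mathsf A-\mathsf{GDG}$ has $\tau$-rank at most $8C\eta^2$. On the range of $\mathsf E$, the operator $\mathsf G$ has an inverse of norm at most $\sqrt2$. Since $\mathsf D=\mathsf{EDE}$, we conclude that
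\[
n\mu(|f|>2x)=\tau(|\mathsf D|>2x)\leq\tau(|\mathsf{GDG}|>x)\leq\tau(|\mathsf A|>x)+8C\eta^2.\qedhere
\]
\end{proof}

Next comes an inequality of Paley--Zygmund type. Let $f$ be real with $\|f\|_\infty\leq u$, and let $v=\|V_n^\circ(f)\|_2>0$. Then, for every $z\in\R$,
\begin{equation}\label{PZ}
\ff(|V_n(f)-z|>v/2)\geq\frac1{9C_0^2}\Big(\frac v{u+v}\Big)^2.
\end{equation}
Indeed, $\|V_n^\circ(f)\|\leq R:=C_0(u+v)$ by Proposition \ref{rosenthal}. If $|z-n\widehat f(0)|>3R/2$, the left side of (\ref{PZ}) is 1. Otherwise $\|V_n(f)-z\|\leq5R/2$, and (\ref{PZ}) follows from
\[
v^2\leq\|V_n(f)-z\|_2^2\leq v^2/4+(5R/2)^2\,\ff(|V_n(f)-z|>v/2).
\]
When $v\geq u$, the right side of (\ref{PZ}) is at least $c_0:=1/(36C_0^2)$.

\begin{prop}\label{tight}
Let $b_n>0$ and $c_n\in\R$ be arbitrary, and suppose that the laws of $(V_n(Q)-nc_n)/b_n$ are tight. Then
\begin{equation}\label{T1}
\lim_{K\to\infty}\limsup_{n\to\infty}\ n\mu(|Q|>Kb_n)=0.
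\end{equation}
Moreover $b_n/\sqrt n\to\infty$ and, for every large $K$, the three sequences
\begin{equation}\label{T2}
\|V_n^\circ(Q_{Kb_n})\|_2,\qquad\sqrt n\,\|Q_{Kb_n}\|_2,\qquad n\big(\widehat Q_{Kb_n}(0)-c_n\big)
\end{equation}
are $O(b_n)$.
\end{prop}
\begin{proof}
Put $z_n=nc_n$ and suppose that (\ref{T1}) fails. Then there are $\eta_0>0$ and, along a subsequence, numbers $u_n'$ with $u_n'/b_n\to\infty$ and $n\mu(|Q|>u_n')\geq\eta_0$. We work along this subsequence.

Fix $0<\eta<\min(\eta_0,c_0,1/(4C_1))$. Choose $u=u_n$ and a set $J$ such that
\[
\{|Q|>u\}\subset J\subset\{|Q|\geq u\},\qquad n\mu(J)=\eta.
\]
This is possible because $\mu$ has no atoms. We have $u\geq u_n'$, and $u\to\infty$ because $Q\notin L^\infty$. By tightness,
\begin{equation}\label{zero}
\ff(|V_n(Q)-z_n|>\e u)\to0\qquad\mbox{for every }\e>0.
\end{equation}

Let $f_1=Q\1_J$ and $f_0=Q-f_1$, so that $\rk V_n(f_1)\leq\eta$ and $\|f_0\|_\infty\leq u$. If $\|V_n^\circ(f_0)\|_2\geq u$, then (\ref{PZ}) gives $\ff(|V_n(Q)-z_n|>u/2)\geq c_0-\eta$. By (\ref{zero}), this cannot happen for large $n$. Hence $\|V_n^\circ(f_0)\|\leq2C_0u$ for large $n$, by Proposition \ref{rosenthal}.

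With $y_n=z_n-n\widehat f_0(0)$, it follows from (\ref{zero}) that $\ff(|V_n(f_1)-y_n|>3C_0u)\to0$. The law of $V_n(f_1)$ has an atom of mass at least $1-\eta$ at $0$, so $|y_n|\leq3C_0u$ for large $n$. Therefore $\ff(|V_n(f_1)|>6C_0u)\to0$. Setting $\kappa=12C_0$, we deduce from Lemma \ref{nocancel} that
\begin{equation}\label{small}
n\mu(|Q|>\kappa u)\leq C_1\eta^2+o(1).
\end{equation}

Now truncate at level $\kappa u$. For large $n$, (\ref{small}) gives
\[
n\|Q_{\kappa u}\|_2^2\geq u^2\,n\mu(u\leq|Q|\leq\kappa u)\geq\eta u^2/2.
\]
By (\ref{lower}), $\|V_n^\circ(Q_{\kappa u})\|_2\geq u\sqrt{\eta/8}$. Apply (\ref{PZ}) to $Q_{\kappa u}$, and use (\ref{small}) to bound the rank of $V_n(Q-Q_{\kappa u})$. We obtain
\[
\ff\big(|V_n(Q)-z_n|>u\sqrt\eta/6\big)\geq\frac{\eta}{72\,C_0^2(\kappa+1)^2}-C_1\eta^2-o(1).
\]
The constants do not depend on $\eta$, so this contradicts (\ref{zero}) when $\eta$ is small enough. This proves (\ref{T1}), which in turn implies $b_n\to\infty$.

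Take $K$ so large that $n\mu(|Q|>Kb_n)<c_0/2$ for large $n$, and let $v_n=\|V_n^\circ(Q_{Kb_n})\|_2$. If $v_n\geq Kb_n$, then (\ref{PZ}) gives $\ff(|V_n(Q)-z_n|>v_n/2)\geq c_0/2$. By tightness, $v_n=O(b_n)$. The second bound in (\ref{T2}) follows from (\ref{lower}), and it implies $b_n/\sqrt n\to\infty$.

Finally, $\|V_n^\circ(Q_{Kb_n})\|=O(b_n)$ by Proposition \ref{rosenthal}. The operator $V_n(Q)-z_n$ differs from $V_n^\circ(Q_{Kb_n})+n(\widehat Q_{Kb_n}(0)-c_n)$ by an operator of rank less than $1/2$. Tightness gives the third bound.
\end{proof}

\subsection{Reduction to a polynomial and a free i.i.d.\ sum}

Set $Q^\flat=\sum_{1\leq s<m_0}a_sU_s$ if $Q\in L^1$, and $Q^\flat=0$ otherwise. With the notation of Theorem \ref{main2}, let
\[
B_n(t)=\frac{V_n(Q^\flat,t)}{b_n},\qquad\widetilde F_n(t)=B_n(t)+\frac{\widetilde V_n(Q,t)-[nt]c_n}{b_n}.
\]
The two terms of $\widetilde F_n$ are freely independent. The next result holds for every $\rho$ satisfying (\ref{standing}).

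\begin{prop}\label{compare}
Let $b_n$ be regularly varying. The laws of $F_n(1)$ are tight if and only if
\begin{equation}\label{cond}
\mbox{the laws of $\Xi_n$ are tight}\qquad\mbox{and}\qquad\sup_n\|B_n(1)\|_2<\infty.
\end{equation}
In that case, for every self-adjoint polynomial $\PP$ and all $t_1,\ldots,t_j$, the L\'evy distance between the laws of $\PP(F_n(t_1),\ldots,F_n(t_j))$ and $\PP(\widetilde F_n(t_1),\ldots,\widetilde F_n(t_j))$ tends to $0$.
\end{prop}

\begin{proof}
For a large fixed $K$, write $a_{s,n}=\widehat Q_{Kb_n}(s)$.

\medskip
\emph{Step 1 (Necessity of (\ref{cond})).} Suppose that $F_n(1)$ is tight. Then $\Xi_n$ is tight, by (\ref{T1}), (\ref{T2}) and Chebyshev's inequality applied to the truncated variables. If $Q\in L^1$, then $a_{s,n}\to a_s$. By orthogonality of the chaoses, $\|V_n(Q^\flat)\|_2\leq2\|V_n^\circ(Q_{Kb_n})\|_2=O(b_n)$ for large $n$.

From now on assume (\ref{cond}). Every subsequence of $\Xi_n$ has a further subsequence converging in law. By (\ref{BP}), the laws of $(\widetilde V_n(Q)-nc_n)/b_n$ are therefore tight. Proposition \ref{tight}, applied to $\widetilde X$, gives (\ref{T1}), the last two bounds in (\ref{T2}), and $b_n/\sqrt n\to\infty$. In particular, the index $\beta$ of $b_n$ is at least $1/2$. By (\ref{haag}) and regular variation, $\sup_n\|B_n(t)\|<\infty$ for every $t$.

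\medskip
\emph{Step 2 (The coefficients of low order).} Let $a_s^\flat=\widehat{Q^\flat}(s)$. We claim that, for each $s\geq1$,
\begin{equation}\label{coef}
\e_{s,n}:=\frac{\sqrt n\,|a_{s,n}|+\omega_s(n)\,|a_{s,n}-a_s^\flat|}{b_n}\longrightarrow0.
\end{equation}
The first term tends to $0$ by (\ref{l1l2}) and (\ref{T2}), since $|a_{s,n}|\leq(s+1)\|Q_{Kb_n}\|_1$.

For the second term, (\ref{T1}) and regular variation give, for every $\e>0$,
\[
\mu(|Q|>x)\leq C_\e\,x^{-1/\beta+\e},\qquad x\geq1.
\]
If $\beta\geq1$, it follows that $|a_{s,n}|+|a_s^\flat|\leq Cb_n^{1-1/\beta+\e}$. If $\beta<1$, it follows, for small $\e$, that $Q\in L^1$ and
\[
|a_{s,n}-a_s|\leq(s+1)\|Q-Q_{Kb_n}\|_1\leq Cb_n^{1-1/\beta+\e}.
\]
In both cases, (\ref{omega}) shows that the contribution to (\ref{coef}) is $O(n^{1-\delta}b_n^{-1/\beta+\e})$. This tends to $0$ if $\e$ is small. When $\beta<1$, there remains the term $\omega_s(n)|a_s-a_s^\flat|/b_n$. It is zero for $s<m_0$, and it is $O(\sqrt n/b_n)$ for $s\geq m_0$. This proves (\ref{coef}).

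\medskip
\emph{Step 3 (Comparison of the truncated sums).} Choose $m=m(n)\to\infty$ so slowly that $m=O(\log n)$ and $\sum_{s=1}^{2m-2}(s+1)\e_{s,n}\to0$. Put
\[
f_n=\frac1{b_n}\Big(Q_{Kb_n}-\sum_{s=0}^{2m-2}a_{s,n}U_s\Big).
\]
Then $\|f_n\|_\infty\leq2K+o(1)$ and $\sqrt n\|f_n\|_2=O(1)$, so Proposition \ref{decouple} applies.

Let $F_n^K$ and $\widetilde F_n^K$ be obtained from $F_n$ and $\widetilde F_n$ by replacing $Q$ with $Q_{Kb_n}$, leaving $B_n$ and $c_n$ unchanged. The scalars $\zeta_n(t)=[nt](a_{0,n}-c_n)/b_n$ are bounded. By (\ref{omega}), for $X$ and for $\widetilde X$, we have in operator norm
\begin{align*}
F_n^K(t)&=V_n(f_n,t)+B_n(t)+\zeta_n(t)+o(1),\\
\widetilde F_n^K(t)&=\widetilde V_n(f_n,t)+B_n(t)+\zeta_n(t)+o(1).
\end{align*}
Thus $\PP(F_n^K(t_1),\ldots,F_n^K(t_j))$ and $\PP(\widetilde F_n^K(t_1),\ldots,\widetilde F_n^K(t_j))$ are bounded in norm, and their moments differ by $o(1)$. The L\'evy distance between their laws therefore tends to $0$.

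\medskip
\emph{Step 4 (Removing the truncation).} Both $F_n(t)-F_n^K(t)$ and $\widetilde F_n(t)-\widetilde F_n^K(t)$ have rank at most $tn\mu(|Q|>Kb_n)$. By Section \ref{s:unb} and (\ref{T1}), letting $K\to\infty$ gives the assertion on the L\'evy distance. The same rank bound, together with $\sup_n\|F_n^K(1)\|<\infty$, shows that $F_n(1)$ is tight.
\end{proof}

\subsection{Identification of the limit}

We can now prove Theorem \ref{main2}. In case 1, set $\lambda_n=0$ and read $\lambda Y$ as $0$. In cases 2 and 3, set $\lambda_n=d_n/b_n$. We first note that (\ref{cond}) is equivalent to
\begin{equation}\label{cond2}
\mbox{the laws of $\Xi_n$ are tight}\qquad\mbox{and}\qquad\sup_n\lambda_n<\infty.
\end{equation}
Indeed, in case 1 we have $\|V_n(Q^\flat,t)\|=O(\sqrt n)$, and tightness of $\Xi_n$ implies $\sqrt n=o(b_n)$, as seen in Step 1 above. In cases 2 and 3 we have $q<m_0$, so $V_n(Q^\flat,\cdot)/d_n\to Y$ strongly by Theorem \ref{main1}, and $Y(1)\neq0$.

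By Proposition \ref{compare}, convergence of $F_n$ implies (\ref{cond2}). So does each of the three classical conditions in the theorem. In case 2, this is because tightness of $\Xi_n+a_q\lambda_nG$ forces the variance of the independent Gaussian term to be bounded. We may therefore assume (\ref{cond2}).

Every subsequence then has a further subsequence along which $\Xi_n$ has a limit law $\nu$, necessarily infinitely divisible, and $\lambda_n\to\lambda$. We claim that, along such a subsequence,
\begin{equation}\label{sub}
F_n\to\lambda Y+Z_\nu\quad\mbox{in distribution, with $Y$ and $Z_\nu$ free.}
\end{equation}
First, $B_n\to\lambda Y$ strongly. Next, the increments of $\widetilde F_n-B_n$ over disjoint intervals are free from each other and from $B_n$. By (\ref{BP}), their laws converge to those of the increments of $Z_\nu$. Apply the function $x\mapsto\max(-R,\min(x,R))$ to each of these increments, and to those of $Z_\nu$. All joint moments then converge, by freeness. This clipping changes each increment by an operator whose rank tends to $0$ as $R\to\infty$, uniformly in $n$. Hence $\widetilde F_n\to\lambda Y+Z_\nu$ in distribution, and Proposition \ref{compare} gives (\ref{sub}).

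It remains to see when the limit in (\ref{sub}) is independent of the subsequence.

In case 1, the limit is $Z_\nu$. It determines $\nu$, since $\Psi$ is injective.

In case 2, the limit is $Z_{\nu'}$ with $\nu'=\nu*\mathcal N(0,\lambda^2a_q^2)$. It determines $\nu'$, which is the limit law of $\Xi_n+a_q\lambda_nG$ along the subsequence.

In case 3, suppose that $(\lambda,\nu)$ and $(\lambda',\nu')$ give the same law at every time $t\in(0,1]$. By selfsimilarity of $Y$,
\[
t\big(\Phi_{\Psi(\nu)}(z)-\Phi_{\Psi(\nu')}(z)\big)=\Phi_{\lambda't^HY(1)}(z)-\Phi_{\lambda t^HY(1)}(z).
\]
By analytic continuation, this holds on $\{{\rm Im}\,z>0,\ |z|>R\}$, with $R$ independent of $t$. Since $Y(1)$ is bounded and centered, the right side is $O(t^{2H})$ there. As $2H>1$, dividing by $t$ and letting $t\to0$ gives $\nu=\nu'$. Then $\lambda Y(1)$ and $\lambda'Y(1)$ have the same law, so $\lambda=\lambda'$.

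In each case, $F_n$ converges if and only if the stated classical condition holds, and the limit is the one announced. \qed

\begin{rem}\label{r:rv}
Let $b_n>0$ be arbitrary. Suppose that every $F_n(t)$ converges in law and that the limit of $F_n(1)$ is not a point mass. By Proposition \ref{tight}, $b_n\to\infty$, so $Q(X_{n+1})/b_n$ is negligible. Convergence of types gives $b_{n+1}/b_n\to1$ and $b_{[nt]}/b_n\to\theta(t)\in[0,\infty)$ for all $t>0$. Since $[[nt]/t]=n+O(1)$, we get $\theta(t)\theta(1/t)=1$, so $\theta(t)>0$. Hence $b_n$ is regularly varying \cite[Theorem 1.9.5]{BGT}.
\end{rem}

\begin{thebibliography}{99}\small
\bibitem{BT} O. E. Barndorff-Nielsen and S. Thorbj\o rnsen (2002). Self-decomposability and L\'evy processes in free probability. \emph{Bernoulli} {\bf 8}, 323--366.
\bibitem{BP} H. Bercovici and V. Pata (1999). Stable laws and domains of attraction in free probability theory. \emph{Ann. of Math.} {\bf 149}, 1023--1060.
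\bibitem{BV93} H. Bercovici and D. Voiculescu (1993). Free convolution of measures with unbounded support. \emph{Indiana Univ. Math. J.} {\bf 42}, 733--773.
\bibitem{BV95} H. Bercovici and D. Voiculescu (1995). Superconvergence to the central limit and failure of the Cram\'er theorem for free random variables. \emph{Probab. Theory Related Fields} {\bf 103}, 215--222.
\bibitem{Bi} P. Biane (1997). Free hypercontractivity. \emph{Comm. Math. Phys.} {\bf 184}, 457--474.
\bibitem{BS} P. Biane and R. Speicher (1998). Stochastic calculus with respect to free Brownian motion and analysis on Wigner space. \emph{Probab. Theory Related Fields} {\bf 112}, 373--409.
\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels (1987). \emph{Regular Variation}. Cambridge University Press.
\bibitem{BC} S. Bourguin and S. Campese (2017). Free quantitative fourth moment theorems on Wigner space. arXiv:1701.05414.
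\bibitem{Br} M. Brannan (2014). Strong asymptotic freeness for free orthogonal quantum groups. \emph{Canad. Math. Bull.} {\bf 57}, 708--720.
\bibitem{BM} P. Breuer and P. Major (1983). Central limit theorems for non-linear functionals of Gaussian fields. \emph{J. Multivariate Anal.} {\bf 13}, 425--441.
\bibitem{Ce} G. C\'ebron (2018). A quantitative fourth moment theorem in free probability theory. arXiv:1803.09669.
\bibitem{CL} Z. Chen and X.-D. Li (2026). Fourth-moment theorems for sums of multiple Wigner integrals. arXiv:2611.11415.
\bibitem{DM} R. L. Dobrushin and P. Major (1979). Non-central limit theorems for non-linear functionals of Gaussian fields. \emph{Z. Wahrsch. Verw. Gebiete} {\bf 50}, 27--52.
\bibitem{FK} T. Fack and H. Kosaki (1986). Generalized $s$-numbers of $\tau$-measurable operators. \emph{Pacific J. Math.} {\bf 123}, 269--300.
\bibitem{GSS} P. Glockner, M. Sch\"urmann and R. Speicher (1992). Realization of free white noises. \emph{Arch. Math.} {\bf 58}, 407--416.
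\bibitem{JPX} M. Junge, J. Parcet and Q. Xu (2007). Rosenthal type inequalities for free chaos. \emph{Ann. Probab.} {\bf 35}, 1374--1437.
\bibitem{KNPS} T. Kemp, I. Nourdin, G. Peccati and R. Speicher (2012). Wigner chaos and the fourth moment. \emph{Ann. Probab.} {\bf 40}, 1577--1635.
\bibitem{Mi} A. Miyagawa (2023). A short note on strong convergence of $q$-Gaussians. arXiv:2306.16679.
\bibitem{NT} I. Nourdin and M. S. Taqqu (2014). Central and non-central limit theorems in a free probability setting. \emph{J. Theoret. Probab.} {\bf 27}, 220--248. arXiv:1110.2703.
\bibitem{SH} A. Sly and C. Heyde (2008). Nonstandard limit theorem for infinite variance functionals. \emph{Ann. Probab.} {\bf 36}, 796--805.
\bibitem{Ta} M. S. Taqqu (1979). Convergence of integrated processes of arbitrary Hermite rank. \emph{Z. Wahrsch. Verw. Gebiete} {\bf 50}, 53--83.
\bibitem{Vo} D. Voiculescu (1986). Addition of certain non-commuting random variables. \emph{J. Funct. Anal.} {\bf 66}, 323--346.
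\end{thebibliography}

\end{document}
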